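\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{algorithm}[theorem]{Algorithm}

\newcommand{\R}{\mathrm{R}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\re}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Reps}{\re\langle\bar\eps\rangle}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\Cr}{\mathrm{Cr}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
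\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}

\title{Computing the First Few Betti Numbers of Semi-algebraic Sets
over a Quadratic Map with Nearly Optimal Exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $Q=(Q_1,\ldots,Q_m)$ be a polynomial map on $\R^k\times\R^n$, of degree at
most $d$ in the first $k$ variables and at most two in the last $n$. Let $S$ be
the set of points $(x,y)$ such that $(x,Q(x,y))$ satisfies a given Boolean
formula in $s$ polynomials of degree at most $d$. We give a deterministic
algorithm that computes the integral homology groups
$\HH_0(S),\ldots,\HH_\ell(S)$ with complexity $(2nsd)^{K(\log K)^{O(\ell+1)}}$,
where $K=k+m+\ell+4$. For fixed $\ell$ the exponent is nearly linear in $k+m$,
and it does not depend on $n$. The exponents published previously were
$k^{O(\ell)}$ for arbitrary semi-algebraic subsets of $\R^k$, which is the case
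$m=0$, and $2^{O(k+m)}$ for a subclass of the sets with $m>0$.
\end{abstract}

\section{Introduction}

Let $\R$ be a real closed field and $\D\subset\R$ an ordered domain. The
complexity of an algorithm is the number of arithmetic operations and
comparisons that it performs in $\D$. Consider a subset of $\R^k$ defined by a
Boolean formula in $s$ polynomials of degree at most $d$. Its Betti numbers are
at most $(sd)^{O(k)}$, and its emptiness can be decided with complexity of the
same form \cite{BPR}. The published algorithms for the Betti numbers are much
slower. The number $b_0$ can be computed with complexity $s^{k+1}d^{O(k^2)}$
\cite{BPR00}, and $b_1$ with complexity $(sd)^{k^{O(1)}}$ \cite{BPR08}. Basu
\cite{B06} computes $b_0,\ldots,b_\ell$ with complexity $(sd)^{k^{O(\ell)}}$.
Later work obtains more information at a similar cost: a simplicial model in low
degrees \cite{BK}, or a semi-algebraic basis of $\HH_1$ \cite{BPe}. An exponent
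nearly linear in $k$ has been reached for $b_0$ of algebraic sets, by Basu and
Roy \cite{BR} and, with randomization and under smoothness assumptions, by Safey
El Din and Schost \cite{SS17}. There are also numerical algorithms for all the
homology groups \cite{BCT}, whose cost depends on a condition number.

A second line of work shows that variables occurring only in a few quadratic
polynomials are cheap. It begins with Barvinok's feasibility test \cite{Bar}.
Grigoriev and Pasechnik \cite{GP} find a point in every connected component of
the zero set of $P(Q_1,\ldots,Q_m)$, where $\deg P\le d$ and the $Q_i$ are
quadratic in $n$ variables, with complexity $(nd)^{O(m)}$. Basu, Pasechnik and
Roy \cite{BPaR} allow $k$ further variables of degree $d$. They compute all the
Betti numbers of a set defined without negations by weak inequalities on the
$Q_i$ themselves and on $s$ polynomials in the $k$ variables. Their complexity,
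$(nsmd)^{2^{O(k+m)}}$, is polynomial in $n$ but doubly exponential in $k+m$.

We improve the theorem of \cite{B06} in two ways. The exponent becomes nearly
linear, and the quadratic variables no longer appear in it. Let
\[
Q_1,\ldots,Q_m\in\D[X_1,\ldots,X_k,Y_1,\ldots,Y_n],\qquad
\deg_XQ_i\le d,\quad \deg_YQ_i\le2,
\]
where $k,m\ge0$ and $n\ge1$. Let
$\cP\subset\D[X_1,\ldots,X_k,T_1,\ldots,T_m]$ consist of $s$ polynomials of
degree at most $d$. Let $\Phi$ be a $\cP$-formula, that is, an arbitrary Boolean
combination of sign conditions on members of $\cP$. Put
\begin{equation}\label{eq:S}
S=\{(x,y)\in\R^k\times\R^n\mid \Phi(x,Q_1(x,y),\ldots,Q_m(x,y))\}.
\end{equation}

\medskip\noindent
{\bf Main Result:} {\em There is a deterministic algorithm that takes as input
$Q_1,\ldots,Q_m$, $\Phi$ and $\ell\ge0$, and outputs the ranks and torsion
coefficients of $\HH_0(S,\mathbb Z),\ldots,\HH_\ell(S,\mathbb Z)$. Its
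complexity is}
\[
(2nsd)^{K(\log K)^{O(\ell+1)}},\qquad K=k+m+\ell+4.
\]

Logarithms are to base two and the implied constant is absolute. Evaluating
$\Phi$ on a given vector of signs is counted as one operation.

Taking $m=0$ and $n=1$, we obtain the first $\ell+1$ homology groups of an
arbitrary semi-algebraic subset of $\R^k$ with exponent $k(\log k)^{O(\ell+1)}$
in place of $k^{O(\ell)}$. Taking $k=0$ and $\cP=\{T_1,\ldots,T_m\}$, we obtain
them for any Boolean combination of $m$ quadratic inequalities in $n$ variables,
with complexity $(2n)^{m(\log m)^{O(1)}}$ for fixed $\ell$. The exponent has to
be at least linear in $k+m$, because one polynomial of $\cP$ can have
$(d/(k+m))^{k+m}$ coefficients. We do not reach the exponent $O(k+m)$. Our bound
is singly exponential in $K$ for $\ell=O(\log K/\log\log K)$, but not for all
$\ell$.

The proof has three ingredients.

The first is a roadmap through a variable point that works at once for a whole
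class of constructible sheaves. Its recursive scheme, which uses a polar variety
and finitely many fibers, comes from \cite{SS11,BR,SS17}. The polar sets are an
effective form of the micro-support of Kashiwara and Schapira \cite{KS}.

The second is a shift of degree. The family of roadmaps turns a cohomology class
of degree $i$ into a class of degree $i-1$ with coefficients in another complex
of sheaves. This is modelled on Nori's use of the diagonal to efface cohomology
\cite{Nori}. After $\ell$ shifts we obtain a set of dimension at most $\ell$
that carries the homology in degrees up to $\ell$. Each shift multiplies the
number of variables by only $O(\log^2K)$.

The third removes the quadratic variables. We show that the low degree homology
is carried by sums of $O(K)$ eigenvectors of the linear combinations of the
quadratic forms, and these depend on only $O(K)$ parameters. The study of
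quadrics through such linear combinations is due to Agrachev \cite{Agr}. We use
a diagonal perturbation similar to that of \cite{GP}, and a Thom class argument
like the one behind Dold's fixed point transfer \cite{Dold}.

Section \ref{sec:prelim} fixes notation and proves two facts about limits.
Section \ref{sec:polar} introduces families and their polar sets. Section
\ref{sec:carriers} contains the first two ingredients, and Section
\ref{sec:quad} the third. Section \ref{sec:algprelim} describes the subroutines,
which make every generic choice deterministically. The algorithm and its
analysis are in Section \ref{sec:main}, and Section \ref{sec:end} has some
closing comments.

\section{Mathematical Preliminaries}\label{sec:prelim}

Until the proof of correctness in Section \ref{sec:main}, all proofs are
written for $\R=\re$.

\subsection{Homology and Sheaves}

We write $\HH_i$ for integral homology; see \cite[Chapter 6]{BPR} for
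semi-algebraic homology over a real closed field. Cohomology of spaces has
coefficients in $M=\mathbb Q/\mathbb Z$. For compact semi-algebraic pairs
$\HH^i=\mathrm{Hom}(\HH_i,M)$. So a map is surjective (or zero) on $\HH_i$
exactly when it is injective (or zero) on $\HH^i$. We use the \emph{continuity}
of cohomology: the cohomology of a decreasing intersection of compact pairs is
the direct limit of their cohomologies.

A \emph{complex} is an object of the bounded derived category of sheaves of
abelian groups. We use the usual operations and proper base change
\cite[Chapter II]{KS}. For $W$ locally closed, $F_W$ is the restriction of $F$
to $W$, extended by zero. We write $F\ge c$ if the cohomology sheaves
$\mathcal H^iF$ vanish for $i<c$. If $F\ge0$, then
$\HH^0(W;F)=\Gamma(W;\mathcal H^0F)$, and we call its elements the
\emph{sections} of $F$ over $W$.

\subsection{Infinitesimals and Limits}

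Let $\Reps$ be the real closure of $\re(\eps_1,\ldots,\eps_r)$, ordered so that
$1\gg\eps_1\gg\cdots\gg\eps_r>0$. \emph{Bounded} means bounded by a real number.
For a semi-algebraic set $A\subset\Reps^\nu$, let $\lim A\subset\re^\nu$ be the
set of real points infinitesimally close to points of $A$.

A first order statement with coefficients in $\re[\bar\eps]$ holds in $\Reps$ if
and only if it holds for real values of $\eps_1,\eps_2,\ldots$ chosen
sufficiently small, in this order. Hence $\lim A$ is a closed semi-algebraic
set, and its formation commutes with extension of the real closed ground field.
Limits can therefore be taken in stages, and they do not change when unused
infinitesimals are inserted in the list.

Let $\eta$ be a new infinitesimal larger than all the $\eps_i$. Every
infinitesimal element of $\Reps$ is smaller than all powers of $\eta$. So for
$A$ bounded and $L$ a real linear map,
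\begin{equation}\label{eq:cut}
\lim\{z\in A\mid |Lz|^2\le\eta\}=\lim A\cap\ker L.
\end{equation}

\begin{lemma}\label{lem:model}
Let $A\subset\Reps^\nu$ be closed, bounded and semi-algebraic. There are a
compact real semi-algebraic set $E$, a continuous semi-algebraic map
$g:E\to\re^\nu$, and a semi-algebraic homeomorphism $\chi$ from the extension of
$E$ to $\Reps$ onto $A$, such that $\chi-g$ is everywhere infinitesimal. In
particular $g(E)=\lim A$.
\end{lemma}

We call $(E,g,\chi)$ a \emph{model} of $A$. Models occur only in proofs and are
never computed.

\begin{proof}
First take one infinitesimal $\eps$ over any real closed field. Then $A$ is the
fiber at $t=\eps$ of a closed and bounded semi-algebraic family over
$0\le t\le1$. By the triangulation theorem for functions
\cite[Chapter 4]{Coste}, the total space of the family has a triangulation
$\varphi$ in which $t$ is affine on each simplex. Let $t_0>0$ be smaller than
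all positive values of $t$ at vertices, and let $E$ be the level $t=t_0$ of the
simplicial complex. Each $y\in E$ is uniquely $(1-a)y_0+ay_1$, where $0<a<1$ and
$y_0,y_1$ lie in the faces of its simplex spanned by the vertices with $t=0$ and
with $t>0$ respectively. Put
\[
\tau_t(y)=(1-at/t_0)\,y_0+(at/t_0)\,y_1 .
\]
This is continuous on $[0,t_0]\times E$, and for $t>0$ it is a homeomorphism
onto the level $t$. Take $\chi=\varphi\tau_\eps$ and $g=\varphi\tau_0$.

In general, apply this to $\eps_r$, obtaining $(E_1,g_1,\chi_1)$ with $E_1$
rescaled into the unit ball. By induction the graph of $g_1$ has a model
$(E,g_2,\chi_2)$. Take $\chi=\chi_1\circ\mathrm{pr}_1\circ\chi_2$ and
$g=\mathrm{pr}_2\circ g_2$.
\end{proof}

\begin{lemma}\label{lem:sard}
Let $A\subset\Reps^{\nu}\times\Reps^{\nu}$ be closed, bounded and
semi-algebraic, with coordinates $(z,\xi)$. Suppose that $\xi\cdot dz$ vanishes
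along all differentiable semi-algebraic paths in $A$. Then for every surjective
linear map $\lambda:\re^\nu\to\re^j$, the set
\[
\{\lambda z\mid (z,\xi)\in\lim A,\ \xi\ne0,\ \xi\perp\ker\lambda\}
\]
is nowhere dense.
\end{lemma}

\begin{proof}
Let $\gamma$ be a differentiable semi-algebraic path in $\lim A$. Away from
finitely many parameter values, it lifts continuously and semi-algebraically to
a model of $A$. On a closed interval avoiding these values, compose the lift
with $\chi$ and give $\bar\eps$ small real values. This yields piecewise
differentiable paths that converge uniformly to $\gamma$ and along which
$\xi\cdot dz=0$. Their lengths are uniformly bounded, because their coordinates
are bounded and have a bounded number of monotone pieces. The integrals
$\int\xi\cdot dz$ therefore converge, as one sees by integrating by parts. So
$\xi\cdot dz=0$ along $\gamma$.

If the semi-algebraic set in the statement had an interior point, there would be
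a differentiable semi-algebraic map $x\mapsto(z(x),\xi(x))\in\lim A$ on an open
set, with $\lambda z(x)=x$ and $\xi(x)=\lambda^Tu(x)\ne0$. Then
$0=\xi\cdot dz=u\cdot dx$, so $u=0$. This is a contradiction.
\end{proof}

\section{Families and Their Polar Sets}\label{sec:polar}

\subsection{Families}

A \emph{system} is a polynomial $\Psi\in\D[\bar\eps][Z_1,\ldots,Z_\nu]$ whose
zero set $A\subset\Reps^\nu$ is bounded. A list of equations and weak
inequalities with bounded solution set is turned into a system by writing each
inequality $G\ge0$ as $G=U^2$, with a new variable $U$, and summing squares. All
linear maps below have rational matrices, and denominators are cleared when
necessary.

\begin{definition}
A \emph{piece} over $\re^N$ consists of a system $\Psi$ in $\nu$ variables, a
linear map $L$ defined on $\re^\nu$, and a surjective linear map
$\lambda:\re^\nu\to\re^N$. We fix a model $(E,g,\chi)$ of the zero set $A$ of
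$\Psi$. The \emph{space} of the piece is $g^{-1}(\ker L)$, mapped to $\re^N$ by
$\lambda g$.

A \emph{family} $\cE$ is a finite list of pieces. Its space is the disjoint
union of theirs, and $f_\cE$ is the map from this space to $\re^N$. The
\emph{support} $|\cE|$ is the image of $f_\cE$, that is, the union of the sets
$\lambda(\lim A\cap\ker L)$. The family has \emph{size} $(\nu,\delta,r)$, where
$\delta\ge2$, if it has at most $\delta^\nu$ pieces, each with at most $\nu$
variables and $r$ infinitesimals, and of total degree at most $\delta$ in these.
\end{definition}

Let $\Omega\subset\re^N$ be the closed ball of radius $2$ about the origin. It
is the support of the piece $\cO$ given by the sphere $|X|^2+U^2=4$, with $L=0$
and the identity model. The map $f_\cO$ has a continuous section over $\Omega$.

We use three operations. The \emph{union} of families is their concatenation.
The \emph{image} $\mu\cE$ under a surjective linear map $\mu$ replaces $\lambda$
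by $\mu\lambda$. The \emph{fiber product} $\cA\times_{\re^j}\cB$, with respect
to linear maps from the two ambient spaces to $\re^j$, has one piece for each
pair of pieces. Its system is $\Psi(Z)^2+\Psi'(Z')^2$, its model is the product
model, and the equality in $\re^j$ is appended to $L$ and $L'$. It is a family
over the product of the ambient spaces, or over either factor. Spaces and
supports behave under these operations as the names suggest. For two families
over $\re^N$ we write $\cA\cB$ for $\cA\times_{\re^N}\cB$, taken over $\re^N$.

Given $c$ families of sizes $(\nu_i,\delta,r)$, their union has size
$(\max\nu_i,c\delta,r)$, and a fiber product of all of them has size
$(\sum\nu_i,2\delta,r)$.

Let $\cT(\cE)$ be the smallest class of complexes on $\re^N$ that contains
$Rf_{\cE*}M$ and is closed under shifts, cones and direct summands. Its members
are supported in $|\cE|$. For a complex $F$ and a family $\cA$ put
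$F_\cA=Rf_{\cA*}f_\cA^*F$. If $F\ge0$, then $F_\cA\ge0$. For $F\in\cT(\cE)$,
proper base change gives
\begin{equation}\label{eq:rules}
R\mu_*F\in\cT(\mu\cE),\qquad (\mu'^*F)_\cA\in\cT(\cA\times_{\re^N}\cE).
\end{equation}
In the second formula $\mu'$ is a linear map from the ambient space of $\cA$ to
$\re^N$.

\subsection{Polar Sets}

Given a piece $(\Psi,L,\lambda)$, introduce infinitesimals
$\theta\gg\eta\gg\bar\eps\gg\zeta$ and put
\[
\beta=\eta-|LZ|^2-\eta^2|Z|^2,\qquad P=\eta\Psi^2-\zeta\beta .
\]
At a zero of $P$ we have $\beta\ge0$ and $\Psi^2\le\zeta$. The limit of this
zero with respect to $\zeta$ therefore exists and lies in $A$. So the zero set
of $P$ is bounded, and its limit lies in $\lim A\cap\ker L$.

The gradient of $P$ vanishes at no zero of $P$, even over the algebraic closure.
Where $\beta\ne0$, this holds because the transcendental element $\zeta$ is not
a critical value of $\eta\Psi^2/\beta$. Where $\beta=0$, we have $\Psi=0$ and
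$Z\cdot\nabla P=2\zeta\eta$. Put
\[
\Lambda=\lim\{(z,\nabla P(z)/|\nabla P(z)|)\mid P(z)=0\}.
\]

\begin{definition}
Let $\mu:\re^N\to\re^j$ be linear and surjective, and let $\Pi$ be the
orthogonal projection of $\re^\nu$ onto $\ker\mu\lambda$. The \emph{polar piece}
is given by
\[
P=0,\qquad |\Pi\nabla P|^2\le\theta|\nabla P|^2,
\]
with the same $\lambda$ and with $L$ replaced by $0$. The polar pieces of the
pieces of $\cE$ form a family $\Cr(\cE,\mu)$ over $\re^N$. The
\emph{discriminant} of $\cE$ is $\Delta(\cE)=|\Cr(\cE,\mathrm{id})|$.
\end{definition}

If $\cE$ has size $(\nu,\delta,r)$, then $\Cr(\cE,\mu)$ has size
$(\nu+1,O(\delta),r+3)$. By (\ref{eq:cut}), the support of a polar piece is
$\{\lambda z\mid(z,\xi)\in\Lambda,\ \xi\perp\ker\mu\lambda\}$. Hence, for
$\varpi$ linear and surjective,
\begin{equation}\label{eq:polar}
|\Cr(\cE,\varpi\mu)|\subset|\Cr(\cE,\mu)|\subset|\cE|,\qquad
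\mu(|\Cr(\cE,\mu)|)=\Delta(\mu\cE).
\end{equation}
Discriminants are nowhere dense, by Lemma \ref{lem:sard}.

\begin{proposition}\label{prop:local}
Let $F\in\cT(\cE)$ with $F\ge0$, and let $\sigma$ be a section of $F$ near a
point $x_0$ of its support. Let $\phi$ be a polynomial function of $\mu x$ with
$d\phi(x_0)\ne0$. If the restriction of $\phi$ to the support of $\sigma$ has a
local minimum at $x_0$, then $x_0\in|\Cr(\cE,\mu)|$.
\end{proposition}

\begin{proof}
Suppose not. We may assume that $\phi(x_0)=0$ and that $\phi\ge0$ on the support
of $\sigma$. Put $\psi=\phi+|x-x_0|^2$. For $t>0$ and $\kappa\ge0$ put
\[
W_\kappa=\{\psi\le t+\kappa\},\qquad
W'_\kappa=W_\kappa\cap\{\phi\le-t+\kappa\}.
\]
The set $W_\kappa\cap\{\phi\ge-t+\kappa\}$ lies in the ball
$O=\{|x-x_0|^2\le2t\}$. For small $t$, the support of $\sigma$ meets $W_0$ in a
compact subset of $O$ that contains $x_0$ and misses $W_0'$. Extending $\sigma$
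by zero, we get $\HH^0(W_0,W'_0;F)\ne0$. We show that, for small $t$,
\begin{equation}\label{eq:vanish}
\HH^*(f_\cE^{-1}W_0,f_\cE^{-1}W_0')=0.
\end{equation}
This is a contradiction, because the vanishing of $\HH^*(W_0,W_0';\cdot)$ passes
to shifts, cones and summands.

Fix a piece. Where $\lambda z=x_0$, the gradients of $\phi\lambda$ and
$\psi\lambda$ are equal, non-zero and orthogonal to $\ker\mu\lambda$. By
assumption, no $\xi$ with $(z,\xi)\in\Lambda$ and $\lambda z=x_0$ is orthogonal
to $\ker\mu\lambda$. Since $\Lambda$ is compact, the following holds for small
$t$. If $\lambda z\in O$, then no convex combination of the two gradients at $z$
is zero, or is a multiple of a vector $\xi$ with $(z,\xi)\in\Lambda$.

Let $(E_\kappa,E'_\kappa)$ be the part of the model where $|Lg|\le\kappa$ and
$\lambda g$ lies in $(W_\kappa,W'_\kappa)$. We must show that
$\HH^*(E_0,E_0')=0$. Fix a real $\kappa>0$. Let $(U_\zeta,U'_\zeta)$ and
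$(U_0,U_0')$ be the intersections of $\lambda^{-1}(W_\kappa,W'_\kappa)$ with
$\{P\le0\}$ and with $A\cap\{\beta\ge0\}$ respectively. The following statements
are true when $\eta,\bar\eps,\zeta$ are infinitesimals.
\begin{enumerate}
\item[(a)] The hypersurface $P=0$ is non-singular. At its points over $O$, no
convex combination of the two gradients is normal to it.
\item[(b)] The homeomorphism $\chi$ maps $(E_0,E_0')$ into $(U_0,U_0')$, and
$\chi^{-1}$ maps $(U_0,U'_0)$ into $(E_{2\kappa},E'_{2\kappa})$.
\end{enumerate}
Hence they are true for some real $\eta,\bar\eps$ and all sufficiently small
real $\zeta>0$.

By (a) and a partition of unity, there is a vector field on the compact manifold
with boundary $\{P\le0\}$, tangent to the boundary, along which both
$\phi\lambda$ and $\psi\lambda$ decrease strictly over $O$. Its flow, stopped
when $\phi\lambda=-t+\kappa$, is a deformation retraction of $U_\zeta$ onto
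$U'_\zeta$. These pairs decrease to $(U_0,U_0')$ as $\zeta\to0$, so
$\HH^*(U_0,U_0')=0$ by continuity. By (b), the restriction
$\HH^*(E_{2\kappa},E'_{2\kappa})\to\HH^*(E_0,E'_0)$ is zero. Since $\kappa$ is
arbitrary, continuity gives (\ref{eq:vanish}).
\end{proof}

\begin{corollary}\label{cor:detect}
Let $F\in\cT(\cE)$ with $F\ge0$, and let $\mu:\re^N\to\re^j$ and
$\varpi:\re^j\to\re^{j-1}$ be surjective linear maps. A non-zero section of $F$
over any fiber of $\varpi\mu$ is non-zero at some point of $|\Cr(\cE,\mu)|$.
\end{corollary}

\begin{proof}
Let the fiber lie over $\alpha$. As $F$ has compact support, the section extends
to the preimage of a closed ball around $\alpha$, with compact support $\Sigma$.
Let $l$ be a linear form on $\re^j$ that does not vanish on $\ker\varpi$. The
function $l(\mu x)+c\,|\varpi\mu x-\alpha|^2$ has no critical points. Let $x_c$
minimize it on $\Sigma$. As $c\to\infty$ we have $\varpi\mu x_c\to\alpha$, so
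$x_c\in|\Cr(\cE,\mu)|$ for large $c$ by Proposition \ref{prop:local}. Any limit
point of the $x_c$ is as required.
\end{proof}

\subsection{Passing from Spaces to Supports}

The class $\cT(\cE)$ is built from the space of $\cE$. The next two lemmas let
us work with subsets of $\re^N$.

Let $F\ge0$, and let $\cA,\cB$ be families. Define a complex $C=C(F;\cA,\cB)$ by
a distinguished triangle
\[
C\longrightarrow F_\cA\stackrel{\partial}{\longrightarrow}
F_{\cA\cA}\oplus F_{\cA\cB}\longrightarrow C[1],\qquad
\partial=(\mathrm{pr}_1^*-\mathrm{pr}_2^*,\ \mathrm{pr}_1^*).
\]

\begin{lemma}\label{lem:descent}
We have $C\ge0$. For every closed set $W$:
\begin{enumerate}
\item $\HH^0(W;C)$ is the group of sections of $F$ over $W\cap|\cA|$ that vanish
on $|\cB|$;
\item a section of $F$ over $W\cap|\cA|\cap|\cB|$ has an obstruction class in
$\HH^1(W;C)$, compatible with restriction to smaller $W$, which is zero if and
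only if the section extends to $W\cap|\cA|$.
\end{enumerate}
\end{lemma}

\begin{proof}
The sections of $F_\cA$ over $W$ are the continuous lifts of
$f_\cA^{-1}(W)\to W\cap|\cA|$ to the \'etal\'e space of $\mathcal H^0F$. This
map is a surjection of compact Hausdorff spaces, hence a quotient map. So the
kernel of $\mathrm{pr}_1^*-\mathrm{pr}_2^*$ consists of the sections of $F$ over
$W\cap|\cA|$. Both claims now follow from the long exact sequence. The
obstruction class of $\sigma$ is the coboundary of $(0,f_{\cA\cB}^*\sigma)$.
\end{proof}

A compact set is \emph{presented} by $\cA$ if it is the image of a union of
connected components of the space of $\cA$. The intersection of sets presented
by $\cA$ and by $\cB$ is presented by $\cA\cB$.

\begin{lemma}\label{lem:pairs}
Let $W'\subset W\subset\Omega$, with $W$ presented by $\cA$ and $W'$ by $\cB$.
Put
\[
\cE(\cA,\cB)=\bigcup_{0\le a,b\le\ell+2}\cO\cA^a\cB^b .
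\]
There are a complex $F\ge0$ in $\cT(\cE(\cA,\cB))$ and a morphism
$M_{W\setminus W'}\to F$ that is injective on $\HH^i(\re^N;\cdot)$ for
$i\le\ell+1$.
\end{lemma}

\begin{proof}
Let $f$ be the restriction of $f_\cA$ to the components that present $W$. For a
complex $G$, define $\Theta G$ by a triangle $\Theta G\to G\to Rf_*f^*G$. The
last term is a summand of $G_\cA$. Off $W$, the map $\Theta G\to G$ is an
isomorphism. At $x\in W$, if $G_x\ge c$, then $(\Theta G)_x\ge c+1$, because the
fiber of $f$ is non-empty. Define $\Theta'$ in the same way from $W'$.

The sheaf $M_\Omega$ is a summand of $Rf_{\cO*}M$. Let $G$ be the cone of
$\Theta^{\ell+2}M_\Omega\to M_\Omega$. It is supported on $W$, and there is a
morphism $M_W\to G$ whose cone is $\ge\ell+1$. Put $F=\Theta'^{\,\ell+2}G$.
There is a morphism $G_{W\setminus W'}\cong F_{W\setminus W'}\to F$ whose cone
$F_{W'}$ is $\ge\ell+2$. So the composite $M_{W\setminus W'}\to F$ has cone
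$\ge\ell+1$, and the claims follow.
\end{proof}

\section{Low Dimensional Sets Carrying the Cohomology}\label{sec:carriers}

In this section $\cE$ is a family over $\re^N$ with $N\ge2$ and
$|\cE|\subset\Omega$, and $F\ge0$ is any complex in $\cT(\cE)$. The
constructions depend on $\cE$ and not on $F$.

\subsection{A Tree of Polar Sets}\label{sec:tree}

Starting from $[0,N]$, split each interval $[a,c]$ with $c-a\ge2$ into $[a,b]$
and $[b,c]$, where $b=\lfloor(a+c)/2\rfloor$. The resulting tree has at most
$h=\lceil\log N\rceil+1$ levels. Each $b$ with $0<b<N$ is the splitting point of
exactly one interval, which we always denote by $[a,c]$. For $b=0$ we put $c=N$.

We shall choose surjective linear maps $\varpi_j:\re^j\to\re^{j-1}$. Write
$\pi_{b,j}:\re^b\to\re^j$ for their composites, and $\pi_j=\pi_{N,j}$. Put
$\cY_N=\cO$ and
\begin{align*}
\cY_b&=\Cr(\cE\cY_c,\pi_{b+1}) &&(0\le b<N),\\
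\cG_b&=\pi_b(\cE\cY_c\cup\cE\cY_c\cY_c\cup\cE\cY_c\cY_b)&&(0<b<N),\\
\cS_b&=\cY_b\times_{\re^b}\Cr(\cG_b,\pi_{b,a+1})&&(0<b<N).
\end{align*}
Here $\cG_b$ is a family over $\re^b$, and the others are families over $\re^N$.
Let $Y_b=|\cY_b|$ and $S_b=|\cS_b|$. Then $S_b\subset Y_b\subset Y_c$.

The maps are chosen in the order $\varpi_N,\ldots,\varpi_1$. When $\varpi_j$ is
to be chosen, $\pi_j$ and all $\cY_b$ and $\cG_b$ with $b\ge j$ are already
defined. We require $\varpi_j$ to have finite fibers on the discriminants
\[
\Delta(\pi_j(\cE\cY_b))\quad(j\le b\le N),\qquad
\Delta(\pi_{b,j}\cG_b)\quad(j\le b<N).
\]
Lemma \ref{lem:direction} below finds such a map. For $W\subset\re^N$ and
$\alpha\in\re^j$, write $W(\alpha)=W\cap\pi_j^{-1}(\alpha)$.

\begin{lemma}\label{lem:tree}
\begin{enumerate}
\item The map $\pi_b$ has finite fibers on $Y_b$, and $\pi_a$ has finite fibers
on $S_b$.
\item Let $0\le b<N$ and $\beta\in\re^b$. A section of $F$ over $Y_c(\beta)$
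that vanishes on $Y_b(\beta)$ is zero.
\item Let $0<b<N$ and $\alpha\in\re^a$, and let $\sigma$ be a section of $F$
over $Y_b(\alpha)$. Suppose that for each $\beta\in\pi_b(S_b(\alpha))$ the
restriction of $\sigma$ to $Y_b(\beta)$ extends to $Y_c(\beta)$. Then $\sigma$
extends to $Y_c(\alpha)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By descending induction, $\pi_c$ has finite fibers on $Y_c\supset Y_b$. For
$b<j\le c$, the set $\pi_j(Y_b)$ lies in $\Delta(\pi_j(\cE\cY_c))$ by
(\ref{eq:polar}), and $\varpi_j$ has finite fibers there. This proves the first
claim. In the same way $\pi_{b,a}$ has finite fibers on
$|\Cr(\cG_b,\pi_{b,a+1})|$, which gives the second.

(2) The section pulls back to a section of $F_{\cY_c}\in\cT(\cE\cY_c)$ with the
same support. Apply Corollary \ref{cor:detect}.

(3) Put $C=C(F;\cY_c,\cY_b)$ and $G=R\pi_{b*}C[1]$. Then $G\in\cT(\cG_b)$ by
(\ref{eq:rules}), and $G\ge0$ by (2) and Lemma \ref{lem:descent}(1). The
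obstruction class of $\sigma$ lies in $\HH^1(\pi_a^{-1}(\alpha);C)$, which is
the group of sections of $G$ over $\pi_{b,a}^{-1}(\alpha)$. Its germ at $\beta$
is the obstruction class of $\sigma|_{Y_b(\beta)}$. If $\beta$ lies in
$|\Cr(\cG_b,\pi_{b,a+1})|$, then either $Y_b(\beta)$ is empty or
$\beta\in\pi_b(S_b(\alpha))$. In both cases the germ is zero. By Corollary
\ref{cor:detect} the obstruction class is zero.
\end{proof}

\subsection{Roadmaps through a Variable Point}

For a relation $R\subset\Omega\times\Omega$ and $J\subset\Omega$, let $R(J)$ be
the set of $y$ such that $(x,y)\in R$ for some $x\in J$. Let $I$ be the diagonal
of $\Omega$, and put $[W]_j=\{(x,y)\in\Omega\times W\mid\pi_jx=\pi_jy\}$. For
the intervals of the tree define
\begin{align*}
R^{a,a+1}&=[Y_{a+1}]_a,\\
R^{a,c}&=(R^{a,b}\cup R^{b,c})\circ(I\cup[Y_b]_b\cup[S_b]_a).
\end{align*}
Finally, put $R=R^{0,N}\circ(I\cup[Y_0]_0)$.

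\begin{proposition}\label{prop:roadmap}
For every $x\in\Omega$, the set $R(x)$ has dimension at most one and contains
$x$ and $Y_0$. A section of $F$ over $R(x)$ that vanishes on $Y_0$ is zero.
\end{proposition}

\begin{proof}
Let $J\subset\Omega(\alpha)$ be finite and non-empty, where $\alpha\in\re^a$. We
claim that $R^{a,c}(J)$ has dimension at most one, that
\[
J\cap Y_c\subset R^{a,c}(J)\subset Y_c(\alpha),
\]
and that every section of $F$ over $R^{a,c}(J)$ extends to $Y_c(\alpha)$.

If $c=a+1$, then $R^{a,c}(J)=Y_c(\alpha)$, which maps to a line with finite
fibers. Otherwise put $J'=J\cup[Y_b]_b(J)\cup S_b(\alpha)$. This set is finite
by Lemma \ref{lem:tree}(1), and it contains $Y_b(\beta)$ for each
$\beta\in\pi_b(J')$. We have
\[
R^{a,c}(J)=R^{a,b}(J')\cup\bigcup_{\beta\in\pi_b(J')}R^{b,c}(J'(\beta)).
\]
The bound on the dimension and the inclusions follow by induction.

Let $\sigma$ be a section over $R^{a,c}(J)$. By induction, its restrictions to
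the sets on the right extend to a section $\sigma'$ over $Y_b(\alpha)$ and to
sections $\sigma_\beta$ over $Y_c(\beta)$. On $Y_b(\beta)\subset J'$, both
$\sigma'$ and $\sigma_\beta$ equal $\sigma$. By Lemma \ref{lem:tree}(3),
$\sigma'$ extends to $Y_c(\alpha)$. By Lemma \ref{lem:tree}(2), the extension
agrees with each $\sigma_\beta$. So it extends $\sigma$, and the claim is
proved.

Apply the claim to $[0,N]$ and $J=\{x\}\cup Y_0$. A section over $R(x)$ extends
to $\Omega$. If it vanishes on $Y_0$, it is zero by Lemma \ref{lem:tree}(2) with
$b=0$.
\end{proof}

The relation $[\,|\cA|\,]_j$ is the support of $\cO\times_{\re^j}\cA$, taken
over $\re^N\times\re^N$, and $I=[\Omega]_N$. A composite of relations is an
image of a fiber product. Expanding the definition writes $R$ as a union of at
most $2\cdot6^h$ composites, each of at most $h+1$ such relations. So $R$ is the
support of a family $\cR$. We add to $\cR$ the piece for $I$. This does not
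change the support, and it ensures that $f_\cR$ has a continuous section over
$I$.

\subsection{Shifting the Degree}

Let $p_1,p_2$ be the projections of $\re^N\times\re^N$, and let
$\cZ=\cO\times\cY_0$, a family with support $\Omega\times Y_0$. Put
\[
\cE'=p_1\big((\cR\cup\cR\cR\cup\cR\cZ)\times_{\re^N}\cE\big),
\]
where the last fiber product is formed with $p_2$. Then $|\cE'|\subset\Omega$.
Define families $\cB_p(\cE)$ over $\re^N$ by
\[
\cB_0(\cE)=\cY_0,\qquad
\cB_p(\cE)=\cY_0\cup p_2\big(\cR\times_{\re^N}\cB_{p-1}(\cE')\big),
\]
where the fiber product is now formed with $p_1$. Thus
$|\cB_p(\cE)|=Y_0\cup R(|\cB_{p-1}(\cE')|)$.

\begin{theorem}\label{thm:carrier}
The set $B=|\cB_p(\cE)|$ has dimension at most $p$. For every $F\ge0$ in
$\cT(\cE)$ and every $i\le p$, the restriction $\HH^i(\re^N;F)\to\HH^i(B;F)$ is
injective.
\end{theorem}

\begin{proof}
We use induction on $p$, for all $\cE$ at once. The case $p=0$ is Lemma
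\ref{lem:tree}. Let $p>0$ and $B'=|\cB_{p-1}(\cE')|$. The bound on the dimension
follows from Proposition \ref{prop:roadmap}.

Put $C=C(p_2^*F;\cR,\cZ)$ and $G=Rp_{1*}C$. Then $G\in\cT(\cE')$ by
(\ref{eq:rules}). The stalk of $\mathcal H^0G$ at $x$ consists of the sections
of $F$ over $R(x)$ that vanish on $Y_0$. It is zero by Proposition
\ref{prop:roadmap}, so $G[1]\ge0$. The induction hypothesis, applied to $G[1]$,
shows that
\begin{equation}\label{eq:inj}
\HH^i(\re^N\times\re^N;C)\longrightarrow\HH^i(B'\times\re^N;C)
\end{equation}
is injective for $i\le p$.

Let $\gamma\in\HH^i(\re^N;F)$ vanish on $B$. It is the image of a class
$\gamma'\in\HH^i(\re^N;F_{\re^N\setminus B})$. Put
$F'=(p_2^*F_{\re^N\setminus B})_R$. Since $B=Y_0\cup R(B')$, the complex $F'$ is
zero on $\Omega\times Y_0$ and on $B'\times\re^N$.

Let $u:F'\to(p_2^*F)_\cR$ be the natural morphism. Then $\partial u=0$: the two
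pull-backs to $\cR\cR$ agree, and $F'$ is zero on $|\cZ|$. So $u$ lifts to a
morphism $\tilde u:F'\to C$. The class $\tilde u(p_2^*\gamma')$ vanishes on
$B'\times\re^N$, because $F'$ does. By (\ref{eq:inj}) it is zero, and therefore
$u(p_2^*\gamma')=0$.

This last class is the pull-back of $\gamma$ to the space of $\cR$ by
$p_2f_\cR$. Pulling it back along the section over $I$ gives
$\gamma|_\Omega=0$. As $F$ is supported in $\Omega$, we get $\gamma=0$.
\end{proof}

\begin{corollary}\label{cor:carrier}
Let $W,W',\cA,\cB$ be as in Lemma \ref{lem:pairs}, and put
$B=|\cB_{\ell+1}(\cE(\cA,\cB))|$. Then $\dim B\le\ell+1$, and
$\HH_i(W\cap B,W'\cap B)\to\HH_i(W,W')$ is surjective for $i\le\ell+1$.
\end{corollary}

\begin{proof}
Take $F$ from Lemma \ref{lem:pairs}. If a class in
$\HH^i(W,W')=\HH^i(\re^N;M_{W\setminus W'})$ vanishes on $B$, then so does its
image in $\HH^i(\re^N;F)$. That image is zero by the theorem, and so the class
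is zero.
\end{proof}

\begin{proposition}\label{prop:size}
If $\cE$ has size $(\nu,\delta,r)$ with $\nu\ge N$, then every family in the
construction of $\cB_p(\cE)$ has size
\[
\big(h^{O(p+1)}\nu,\ 2^{O((p+1)h)}\delta,\ r+O((p+1)h)\big).
\]
\end{proposition}

\begin{proof}
Passing from $\cY_c$ to $\cY_b$ adds at most $\nu+1$ variables and three
infinitesimals, and multiplies the degree by a constant. Every $\cY_b$ is
reached from $\cY_N$ in at most $h$ such steps. So $\cY_b$, $\cG_b$ and $\cS_b$
have size $(O(h\nu),2^{O(h)}\delta,r+O(h))$. It follows that $\cR$ and $\cE'$
have size $(O(h^2\nu),2^{O(h)}\delta,r+O(h))$. We iterate this $p$ times. The
family $\cB_p(\cE)$ is a union of $p+1$ fiber products, each of at most $p+1$ of
the families so obtained. Constant factors are absorbed because $h\ge2$.
\end{proof}

\section{Quadratic Maps}\label{sec:quad}

Let $\mathbf B^k\subset\re^k$ be the closed unit ball and
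$\mathbf S^n\subset\re^{n+1}$ the unit sphere. Let $A_0(x),\ldots,A_m(x)$ be
symmetric matrices of size $n+1$ with entries polynomial in $x$. Put
$q_i(x,y)=y^TA_i(x)y$ and $q=(q_0,\ldots,q_m)$. We assume that $|q|\le1$ on
$\mathbf B^k\times\mathbf S^n$. For a closed semi-algebraic set
$T\subset\re^{k+m+1}$ put
\begin{equation}\label{eq:X}
X=\{(x,y)\in\mathbf B^k\times\mathbf S^n\mid(x,q(x,y))\in T\}.
\end{equation}

Put $b=\ell+m+2$, and assume that $n\ge2b+1$. For $e\in\re^{b+1}$, let $D(e)$ be
the diagonal matrix with entries $\sum_{a=1}^{b+1}e_a(i/n)^a$, $0\le i\le n$.
Let $v(u)=(1,u,\ldots,u^n)$, and define
\[
A(x,\omega,e)=\sum_{i=0}^m\omega_iA_i(x)+D(e),\qquad
w(x,\vartheta)=\sum_{a=1}^{2b+1}c_a\,
\mathrm{adj}\big(A(x,\omega,e)-\lambda_a\big)\,v(u).
\]
Here $\mathrm{adj}$ is the adjugate matrix, and
$\vartheta=(\omega,e,u,\lambda,c)$ is a list of $O(b)$ parameters, each in
$[-2,2]$. For $j=1,2$, let $V_j$ be the closure of the set of points
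\[
(x,w/|w|),\qquad x\in\mathbf B^k,\quad
w=w(x,\vartheta_1)+\cdots+w(x,\vartheta_j)\ne0 .
\]
Put $V_0=\emptyset$ and $X_j=X\cap V_j$. Then $V_0\subset V_1\subset V_2$, and
$\dim V_2=O(K)$ whatever the value of $n$.

\begin{theorem}\label{thm:quad}
For $j=0,1$ and $i\le\ell+1$, the map $\HH_i(X,X_j)\to\HH_i(X,X_{j+1})$ is zero.
Hence for $i\le\ell$ the map $\HH_i(X_1)\to\HH_i(X)$ is surjective, and it has
the same kernel as $\HH_i(X_1)\to\HH_i(X_2)$.
\end{theorem}

The idea is to push a point $y$ towards the lowest eigenvectors of
$\omega\cdot q$, for all $\omega$ in the unit ball at once. This does not
increase $\omega\cdot q$. A degree argument then shows that for enough values of
$\omega$ it nearly preserves $q$.

\begin{proof}
The second assertion follows from the first by the exact sequences of the pairs.
For the first, let $\gamma\in\HH^i(X,X_{j+1})$. Let $W$ be the $i$-skeleton of a
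triangulation of $(X,X_j)$, and put $W'=W\cap X_j$. The restriction
$\HH^i(X,X_j)\to\HH^i(W,W')$ is injective. So it suffices to show that $\gamma$
vanishes on $(W,W')$.

By continuity, $\gamma$ extends to a pair $(U,U')$ of closed neighborhoods of
$(X,X_{j+1})$ in $\mathbf B^k\times\mathbf S^n$. By compactness there is
$\kappa>0$ with the following property. If $(x,q(x,y))$ is within $2\kappa$ of
$T$, then $(x,y)\in U$. If moreover $(x,y)$ is within $\kappa$ of $V_{j+1}$,
then $(x,y)\in U'$. Note that $\dim(W\times\mathbf B^{m+1})\le b$.

\medskip\noindent\emph{Two generic choices.}
For a fixed matrix $A$, only finitely many $(\lambda,e)\in\C^{b+2}$ make the
corank of $A+D(e)-\lambda$ at least $b+2$. Otherwise this algebraic set would be
unbounded, and rescaling would give a non-zero $(\lambda,e)$ such that
$D(e)-\lambda$ has corank at least $b+2$. That is impossible, since a non-zero
polynomial of degree at most $b+1$ has at most $b+1$ roots. Consequently, for
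$e\in\re^{b+1}$ outside a set of dimension at most $b$, all eigenvalues of
$A(x,\omega,e)$ have multiplicity at most $b+1$, for all
$(x,y,\omega)\in W\times\mathbf B^{m+1}$. Fix a small such $e$.

For a symmetric matrix $A$, let $\lambda_*$ be its $(2b+2)$-nd smallest
eigenvalue, counted with multiplicity. Let $\Gamma(A)$ be the matrix obtained by
applying the function $\lambda\mapsto\max(0,\lambda_*-\lambda)$ to $A$. It is
positive semi-definite, and depends continuously and semi-algebraically on $A$.
On $W\times\mathbf B^{m+1}$, the matrix $\Gamma=\Gamma(A(x,\omega,e))$ has rank
at least $b+1$. The vectors $y_*\in\re^{n+1}$ such that $\Gamma(y+y_*)=0$
somewhere on $W\times\mathbf B^{m+1}$ therefore form a set of dimension at most
$b+(n-b)=n$. Fix a small $y_*$ outside this set. Both $e$ and $y_*$ are taken as
small as the estimates below require.

\medskip\noindent\emph{The deformation.}
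Let $\Sigma=W\times\mathbf B^{m+1}\times[0,1]$, with coordinates
$(x,y,\omega,\tau)$. The vector $(1-\tau+\tau\Gamma)(y+y_*)$ vanishes nowhere on
$\Sigma$. Let $\hat y$ be the unit vector in its direction, and put
\[
f=(x,\hat y),\qquad G=q(x,\hat y)-q(x,y)-\kappa\omega .
\]
The matrix $1-\tau+\tau\Gamma$ is a non-negative, non-increasing function of
$A(x,\omega,e)$. By Chebyshev's sum inequality, applying it to a vector does not
increase the Rayleigh quotient of $A(x,\omega,e)$. Since $e$ and $y_*$ are
small, we get $\omega\cdot(q(x,\hat y)-q(x,y))<\kappa/2$. So
\begin{equation}\label{eq:inward}
\omega\cdot G<-\kappa/2\quad\mbox{on }\Sigma''=\{|\omega|=1\}.
\end{equation}
Put $\Sigma_-=\{|G|\le\kappa/2\}$ and $\Sigma_+=\{|G|\ge\kappa/2\}$. Then
$\Sigma''\subset\Sigma_+$ and $f(\Sigma_-)\subset U$.

Let $\Sigma'$ be the part of $\Sigma$ where $(x,y)\in W'$ or $\tau=1$. We claim
that $f(\Sigma_-\cap\Sigma')\subset U'$. First suppose that $A=A(x,\omega,e)$
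has simple eigenvalues. For each eigenvalue $\lambda$, the matrix
$\mathrm{adj}(A-\lambda)$ is a non-zero multiple of the projection onto the
eigenline. For all but finitely many $u$, the vector $v(u)$ is orthogonal to no
eigenline. Since $\Gamma(y+y_*)$ is a combination of at most $2b+1$
eigenvectors, it is a positive multiple of some $w(x,\vartheta)$.

For any $x$ and $\omega$, the eigenvalues are simple for a dense set of $e$,
because $D(1,0,\ldots,0)$ has distinct entries. So we may approximate a point
$(x,y)\in V_j$ by points of the form that defines $V_j$, and $e$ by values for
which the eigenvalues are simple. By the continuity of $\Gamma$, the
normalization of any non-zero vector $\alpha y+\alpha'\Gamma(y+y_*)$ then gives
a point of $V_{j+1}$ over $x$. If $\alpha=0$, the same holds with no condition
on $y$. Now
\[
\hat y=\alpha(y+y_*)+\alpha'\Gamma(y+y_*),\qquad 0\le\alpha\le1/|y+y_*|\le2,
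\]
and $\alpha=0$ when $\tau=1$. Hence on $\Sigma'$ the point $f$ is within
$4|y_*|\le\kappa$ of $V_{j+1}$. This proves the claim.

\medskip\noindent\emph{The degree argument.}
Let $o$ generate $\HH^{m+1}(\re^{m+1},\{|t|\ge\kappa/2\};\mathbb Z)$. By
excision, the product $f^*\gamma\cup G^*o$, formed on $\Sigma_-$, is a class in
$\HH^{i+m+1}(\Sigma,\Sigma'\cup\Sigma_+)$. Its restriction to
$(\Sigma,\Sigma'\cup\Sigma'')$ is zero, because both spaces of this pair
deformation retract onto $\{\tau=1\}$.

Restrict further to $\tau=0$. There $f$ is uniformly close to $(x,y)$, and
homotopic to it as a map into $(U,U')$. By (\ref{eq:inward}), $G$ is homotopic
to $-\kappa\omega$ as a map of pairs. So the cross product of
$\gamma|_{(W,W')}$ with a generator of
$\HH^{m+1}(\mathbf B^{m+1},\partial\mathbf B^{m+1};\mathbb Z)$ is zero. By the
K\"unneth formula, $\gamma|_{(W,W')}=0$.
\end{proof}

\section{Algorithmic Preliminaries}\label{sec:algprelim}

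\subsection{Standard Subroutines}\label{sec:standard}

We use the following results from \cite[Chapters 5, 11, 13 and 14]{BPR}. The
input consists of $s$ polynomials of degree at most $d$, with $d\ge2$.
\begin{enumerate}
\item The realizable sign conditions in $\nu$ variables can be listed with
complexity $(sd)^{O(\nu)}$.
\item One block of $\nu$ existential quantifiers can be eliminated from a
formula with $j\ge1$ free variables with complexity $(sd)^{O(\nu j)}$.
\item A pair of closed and bounded semi-algebraic sets in $j$ variables can be
triangulated with complexity $(sd)^{2^{O(j)}}$.
\end{enumerate}
The intermediate results of these algorithms are polynomials in the input
coefficients, and their degrees obey the same bounds. So if the coefficients are
polynomials of degree at most $\delta$ in $r$ infinitesimals, a complexity bound
$C$ becomes $(C\delta)^{O(r+1)}$ in $\D$. The image in integral homology of an
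inclusion of finite simplicial complexes can be computed in polynomial time,
using the Smith normal form \cite{KB}.

\subsection{Replacement by a Compact Set}

Let $S$ be a union of realizations of sign conditions on a finite set of
polynomials in variables $z$. Form $S_{a,b}$ by replacing $H>0$, $H<0$ and $H=0$
in each of these conditions by $H\ge a$, $H\le-a$ and $-b\le H\le b$, and adding
the inequality $a|z|^2\le1$.

\begin{theorem}[{Gabrielov and Vorobjov \cite[Lemma 1.9, Theorem 1.10]{GV}}]
\label{thm:GV}
For $0<b_0\ll a_0\ll\cdots\ll b_{\ell+1}\ll a_{\ell+1}\ll1$, the compact set
$\bigcup_{i=0}^{\ell+1}S_{a_i,b_i}$ has the same homology groups as $S$ in
degrees at most $\ell$.
\end{theorem}

A sign condition with empty realization contributes nothing when $b\ll a$, by
compactness. Such conditions may therefore be left in the list.

\subsection{Deterministic Generic Choices}

\begin{lemma}\label{lem:avoid}
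Let $\cV$ be a family over $\re^j$ of size $(\nu,\delta,r)$ with nowhere dense
support. A rational point of $[0,1]^j\setminus|\cV|$ can be found with
complexity $\delta^{O(\nu(r+1))}$.
\end{lemma}

\begin{proof}
Let $\mu$ be the first coordinate. The set $\Delta(\mu\cV)\subset\re$ is finite.
For each piece of $\Cr(\mu\cV,\mathrm{id})$, eliminate quantifiers to describe
the projection of its zero set to the line. Since the limit of this projection
is finite, each point of the limit is the limit of an endpoint of the
projection. It is thus the limit of a root of a non-zero polynomial
$H\in\D[\bar\eps][U]$ in the output. So it is a root of the coefficient, in
$\D[U]$, of the largest monomial in $\bar\eps$ that occurs in $H$. Let $c$ be
the sum of the degrees of all these coefficients. Among the numbers $i/(c+1)$,
$0\le i\le c$, we find a number $u_1$ that is a root of none of them. Then
$u_1\notin\Delta(\mu\cV)$.

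The set $|\cV|$ meets the hyperplane $x_1=u_1$ in a nowhere dense subset of that
hyperplane. Suppose otherwise. The part of $|\cV|$ outside the hyperplane has
dimension at most $j-1$, so its frontier has smaller dimension. Hence some point
of $|\cV|$ has a neighborhood in which $|\cV|$ lies in the hyperplane. Apply
Proposition \ref{prop:local} at this point, with $\phi=x_1$ and a non-zero
constant section of $Rf_{\cV*}M$. It gives $u_1\in\Delta(\mu\cV)$, which is
false.

We continue inside the hyperplane. After $i$ steps the family is the fiber
product of the original $\cV$ with the single point $(u_1,\ldots,u_i)$. So its
size stays $(2\nu,2\delta,r)$, and there are $j\le\nu$ steps.
\end{proof}

\begin{lemma}\label{lem:direction}
Let $\cE$ be a family over $\re^j$ of size $(\nu,\delta,r)$. A surjective linear
map $\varpi:\re^j\to\re^{j-1}$ with finite fibers on $\Delta(\cE)$ can be found
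with complexity $\delta^{O(\nu(r+1))}$.
\end{lemma}

\begin{proof}
For $j=1$ the discriminant is finite. Let $j>1$. Call $v\in[0,1]^{j-1}$
\emph{bad} if some line with direction $(v,1)$ meets $\Delta(\cE)$ in an
infinite set. By Lemma \ref{lem:avoid}, it suffices to construct a family with
nowhere dense support that contains all bad $v$. We then project along a
direction that is not bad. We can treat each piece of $\cE$ separately. Let
$P$, $\lambda$ and $\Pi$ be as in the definition of its polar piece, with
$\mu=\mathrm{id}$.

Consider the solutions $(z,\xi)$ of
\begin{equation}\label{eq:conormal}
P(z)=0,\qquad \xi\wedge\nabla P(z)=0
\end{equation}
over the algebraic closure. Let $\Lambda_\C\subset\C^{2\nu}$ be the set of
limits of the bounded solutions. The specialization of an algebraic set over an
algebraically closed valued field is algebraic \cite[Chapter II, \S8]{Mum}, so
$\Lambda_\C$ is algebraic. Therefore
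\[
\Delta_\C=\{\lambda z\mid(z,\xi)\in\Lambda_\C,\ \xi\ne0,\ \Pi\xi=0\}
\]
is constructible. It contains the discriminant of the piece. Apply Lemma
\ref{lem:sard} to the pairs $(z,\bar\xi)$, viewed as real vectors, in balls of
radius $1,2,\ldots$. This shows that $\Delta_\C$ is a countable union of nowhere
dense sets. Being constructible, it lies in the zero set of a non-zero
polynomial $H$.

Introduce infinitesimals $\rho\gg\sigma\gg\theta$, larger than those in $P$. Add
to (\ref{eq:conormal}) the conditions
\[
v\in[0,1]^{j-1},\quad \|\xi\|=1,\quad\|\Pi\xi\|^2\le\theta,\quad
\|\sigma z\|\le1,\quad\|\rho^2\lambda z-(v,1)\|\le\rho ,
\]
with Hermitian norms. In terms of $v$ and the real and imaginary parts of
$\sigma z$ and $\xi$, this is a system with $O(\nu)$ variables and degree
$O(\delta)$. Let $V$ be the limit of the projection of its zero set to the
coordinates $v$.

Suppose that the line $x+\re(v,1)$ meets the discriminant of the piece in an
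infinite set. Then $\Delta_\C$ contains all but finitely many points of this
line, and so its extension contains $x+\rho^{-2}(v,1)$. Over this point there is
a point of the extension of $\Lambda_\C$ to $\C\langle\rho\rangle$ with
$\|\xi\|=1$. That point is a limit of a solution of (\ref{eq:conormal}) which
satisfies all the added conditions. Hence $v\in V$.

Conversely, take a solution of the system, and pass to the limit in $\theta$ and
all smaller infinitesimals. We get a point $x'$ with $H(x')=0$ and
$\|\rho^2x'-(v,1)\|\le2\rho$. Multiplying by $\rho^{2\deg H}$ and passing to the
limit shows that the leading form of $H$ vanishes at $(\lim v,1)$. So $V$ is
nowhere dense.
\end{proof}

\begin{lemma}\label{lem:embed}
Suppose that we are given systems forming a family of size $(\nu,\delta,r)$. On
the zero set $A$ of each, suppose that we are given a bounded polynomial map $f$
to $\Reps^c$, where $c\le\delta$, with coefficients in $\D[\bar\eps^{\pm1}]$ and
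all degrees at most $\delta$. Let $W\subset\re^c$ be the union of the sets
$\lim f(A)$, and let $\dim W\le p\le\nu$. A linear map $\re^c\to\re^{2p+1}$ that
is injective on $W$ can be found with complexity $\delta^{O(\nu(r+1))}$.
\end{lemma}

\begin{proof}
For $u\in[0,1]^{2p+1}$, let $\mu_u$ have the coordinates $\sum_iu_a^{i-1}y_i$,
$1\le a\le2p+1$. For each pair $y\ne y'$, only finitely many $u$ satisfy
$\mu_u(y-y')=0$. So the set of $u$ for which $\mu_u$ is not injective on $W$ has
dimension at most $2p$. Its closure is the support of the family given, for all
pairs of systems, by
\[
u\in[0,1]^{2p+1},\quad z\in A,\quad z'\in A',\quad
|f(z)-f'(z')|^2\ge\rho,\quad|\mu_u(f(z)-f'(z'))|^2\le\theta,
\]
with $\rho\gg\theta\gg\bar\eps$. Indeed, the limit in $\theta$ and $\bar\eps$
turns the last condition into $\mu_u(y-y')=0$ with $y,y'\in W$, and the limit in
$\rho$ then takes the closure. Apply Lemma \ref{lem:avoid}.
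\end{proof}

By (\ref{eq:cut}), the lemma applies in particular to the support of a family.

\section{Algorithm for Computing the First Few Homology Groups}\label{sec:main}

\begin{algorithm}[Low degree homology over a quadratic map]\label{alg:main}
\mbox{}
\begin{description}
\item[Input:] Polynomials $Q_1,\ldots,Q_m$ and a $\cP$-formula $\Phi$ defining a
set $S$ as in (\ref{eq:S}), and an integer $\ell\ge0$.

\item[Output:] The groups $\HH_0(S),\ldots,\HH_\ell(S)$.

\item[Procedure:]

\item[Step 1.] Add unused variables $Y_i$ until $n\ge2(\ell+m+2)+1$. List the
realizable sign conditions on $\cP$ that satisfy $\Phi$. Apply Theorem
\ref{thm:GV} to the polynomials $H(X,Q(X,Y))$, $H\in\cP$, taking the $a_i$ and
$b_i$ to be infinitesimals. From now on these belong to the ground field.

Homogenize: put $q_0=Y_0^2$ and $q_i=Y_0^2\,Q_i(X,Y/Y_0)$ on $\mathbf S^n$. In
the inequalities replace $Q_i$ by $q_i/q_0$ and $|Y|^2$ by $(1-q_0)/q_0$, and
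clear denominators. Rescale $x$ and $q$ to obtain a set $X$ of the form
(\ref{eq:X}), in which $T$ is a union of sets $\{G_1\ge0,\ldots,G_c\ge0\}$ with
$c\le2s+1$.

\item[Step 2.] For $j=1,2$, form the system in
$x,\vartheta_1,\ldots,\vartheta_j,\sigma$ given by the bounds on $x$ and on the
parameters, together with
\[
\sigma^2\le1,\qquad\sigma^2|w|^2=\eps^2,\qquad
\mbox{where } w=w(x,\vartheta_1)+\cdots+w(x,\vartheta_j).
\]
With $y=\sigma w/\eps$, the set $V_j$ is the limit of the set of points $(x,y)$.
By Lemma \ref{lem:embed}, find a linear map $\mu$ from $\re^{n+1}$ to a space of
dimension $O(K)$ that is injective on the projection of $V_2$ to $\mathbf S^n$.
Rescale it to have norm at most one. Then
\[
\iota(x,y)=(x,q(x,y),\mu y)
\]
embeds $V_2$ in $\Omega\subset\re^N$, where $N=O(K)$. Adding the coordinates of
$\iota$ as variables gives a piece with support $\iota(V_j)$.

For each set $\{G_1\ge0,\ldots,G_c\ge0\}$ of Step 1, form the piece over
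$\re^{k+m+1}$ given by
\[
|x|^2+|t|^2\le4,\qquad (G_1+\eps)\cdots(G_c+\eps)\ge\eps^c .
\]
Let $\cA_j$ be the fiber product over $\re^{k+m+1}$ of the family of these
pieces with the piece for $\iota(V_j)$. It presents $\iota(X_j)$, and the
components to be used are those on which all $G_i+\eps$ are positive.

\item[Step 3.] Compute $\cB=\cB_{\ell+1}(\cE(\cA_1,\emptyset))$, choosing the
maps $\varpi_j$ by Lemma \ref{lem:direction}. Put $Z=\iota(X_1)\cap|\cB|$. This
set is presented by $\cA_1\cB$.

\item[Step 4.] In the same way compute
$\cB'=\cB_{\ell+1}(\cE(\cA_2,\cA_1\cB))$. Put
$Z'=Z\cup(\iota(X_2)\cap|\cB'|)$.

\item[Step 5.] By Lemma \ref{lem:embed}, find $\mu':\re^N\to\re^{2\ell+3}$ that
is injective on $|\cB|\cup|\cB'|$. Using (\ref{eq:cut}) and the conditions
$G_i+\eps>0$, write existential formulas for sets whose limits are $\mu'Z$ and
$\mu'Z'$. Let $\rho$ be a new infinitesimal, larger than all those in these
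formulas. Let $U$ be the closed $\rho$-neighborhood of the first set, and $U'$
the closed $3\rho$-neighborhood of the second. Eliminate the quantifiers piece
by piece, and triangulate the pair $(U',U)$.

\item[Step 6.] For $0\le i\le\ell$, compute the image of
$\HH_i(U)\to\HH_i(U')$. It has the form $H\oplus H$. Output $H$.
\end{description}
\end{algorithm}

\begin{proof}[Proof of correctness]
After homogenization, the inequality $a(|x|^2+|y|^2)\le1$ becomes
$a(q_0|x|^2+1-q_0)\le q_0$, which excludes $Y_0=0$. So $X$ consists of two
disjoint copies of the compact set of Theorem \ref{thm:GV}. Hence
$\HH_i(X)\cong\HH_i(S)\oplus\HH_i(S)$ for $i\le\ell$, and this determines
$\HH_i(S)$. It remains to show that the image computed in Step 6 is isomorphic
to $\HH_i(X)$. We first do this when $X$ has real coefficients.

On the pieces formed from the $G_i$ in Step 2, no $G_i+\eps$ vanishes. So the
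part where all of them are positive is a union of components, and it corresponds
to a union of components of the model. Its limit is the part of
$\{G_1\ge0,\ldots,G_c\ge0\}$ in the ball of radius $2$. Thus $\cA_j$ presents
$\iota(X_j)$, as asserted. We identify $X_j$ with $\iota(X_j)$.

Let $i\le\ell$. By Corollary \ref{cor:carrier} and Theorem \ref{thm:quad}, the
maps $\HH_i(Z)\to\HH_i(X_1)\to\HH_i(X)$ are surjective, and their composite has
the same kernel as $\HH_i(Z)\to\HH_i(X_2)$. By Corollary \ref{cor:carrier}
again, $\HH_{i+1}(Z',Z)\to\HH_{i+1}(X_2,Z)$ is surjective. So this kernel is
also the kernel of $\HH_i(Z)\to\HH_i(Z')$. Therefore
\[
\HH_i(X)\cong\mathrm{Im}\big(\HH_i(Z)\to\HH_i(Z')\big).
\]

Identify $Z'$ with $\mu'Z'$, and let a subscript $t$ denote the closed
$t$-neighborhood. Over the field containing the infinitesimals we have
\[
Z\subset U\subset Z_{2\rho}\subset Z'_{2\rho}\subset U'\subset Z'_{4\rho}.
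\]
The inclusion of a compact semi-algebraic set in its $t$-neighborhood is a
homotopy equivalence for all small $t$. So $\HH_i(U)\to\HH_i(Z_{2\rho})$ is
surjective and $\HH_i(Z'_{2\rho})\to\HH_i(U')$ is injective. The image computed
in Step 6 is therefore isomorphic to $\HH_i(X)$.

Now consider an arbitrary real closed field. Fix the discrete data of the input,
and regard its coefficients as variables. By Hardt's triviality theorem, there
is a finite semi-algebraic partition of the coefficient space, defined over the
real algebraic numbers, such that the groups $\HH_i(X)$ are constant on each
part, over every real closed field. Steps 2 to 6 branch only on signs of integer
polynomials in the coefficients. So the assertion that they stop within a given
number of operations, with the correct answer, is a first order sentence. It
holds over $\re$, and hence over every real closed field. Theorem \ref{thm:GV}
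transfers in the same way.
\end{proof}

\begin{proof}[Complexity analysis]
Put $\delta_0=2nsdK$, with the original value of $n$. Step 1 produces
$\delta_0^{O(K)}$ sets and uses $2\ell+4$ infinitesimals. We count these with
the other infinitesimals, both in the number $r$ and in the degrees.

The vector $w$ consists of $n+1$ polynomials of degree $\delta_0^{O(1)}$ in
$O(K)$ variables. It is computed from determinants with complexity
$\delta_0^{O(K)}$. The coordinates of $y$ are never used as variables. So
$\cA_1$ and $\cA_2$ have size $(O(K),\delta_0^{O(1)},O(\ell+1))$, and
$h=O(\log K)$.

Forming $\cE(\cdot,\cdot)$ multiplies the number of variables by $O(\ell+1)$,
and the second entry of the size by $O((\ell+1)^2)$. By Proposition
\ref{prop:size}, applied twice, every family in Steps 3 to 5 has size
$(\nu,\delta,r)$ with
\[
\nu=K(\log K)^{O(\ell+1)},\qquad \delta=\delta_0^{O(\ell+1)},\qquad
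r=O((\ell+1)\log K).
\]
There are $K^{O(1)}$ such families, and $K^{O(1)}$ calls to Lemmas
\ref{lem:direction} and \ref{lem:embed}. Writing down a family, or making one
call, costs $\delta^{O(\nu r)}$.

In Step 5 the quantifier elimination has $2\ell+3$ free variables, and the
triangulation takes place in dimension $2\ell+3$. By Section \ref{sec:standard},
Steps 5 and 6 cost $\delta^{\nu r2^{O(\ell+1)}}$. This bounds the total
complexity. Since $\delta_0\le(2nsd)^{1+\log K}$ and $\log K\ge2$, it is at most
\[
(2nsd)^{K(\log K)^{O(\ell+1)}}.\qedhere
\]
\end{proof}

\section{Practical Aspects and Open Problems}\label{sec:end}

Algorithm \ref{alg:main} has not been implemented. It computes with
$O((\ell+1)\log K)$ infinitesimals, and we have made no effort to keep the
constants small. Its interest is theoretical.

Two questions are not answered here. The first is whether the logarithmic
factors can be removed for fixed $\ell$, giving the optimal bound
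$(nsd)^{O(k+m)}$. They come mainly from the depth of the tree in Section
\ref{sec:tree}. The second is whether a nearly linear exponent is possible in
all degrees at once. Theorem \ref{thm:quad} needs only $O(k+m+\ell)$ parameters
for any $\ell$. The exponential dependence on $\ell$ comes from the shifts in
Theorem \ref{thm:carrier} and from the final triangulation.

\end{document}
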